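\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HHH}{{\mathbb H}^3}
\newcommand{\HH}{{\mathbb H}^2}
\newcommand{\CAT}{{\rm CAT}(-1)}
\newcommand{\En}{{\mathcal E}}
\DeclareMathOperator{\inj}{inj}

\begin{document}

\title[Injectivity Radius Bounds via Closed Geodesics]
{Injectivity Radius Bounds in Convex Cores via Closed Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan proved that if $M$ is a book of $I$-bundles or an acylindrical,
hyperbolizable 3-manifold, then one constant bounds the injectivity radius on
the convex cores of all hyperbolic structures on the interior of $M$. We give a
short proof which makes no use of the geometric theory of ends or of limits of
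Kleinian groups. It applies to every $M$ with incompressible boundary, and the
constant is explicit. For a book of $I$-bundles, the constant is linear in the
largest genus of a boundary component.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give an elementary proof of a theorem of Fan \cite{fan} on
convex cores of hyperbolic 3-manifolds. We keep the standing conventions of
\cite[\S 2.4]{fan}: hyperbolic manifolds are complete, and the compact
3-manifold $M$ is orientable and irreducible, with incompressible boundary. We
write $C(N)$ for the convex core of $N$.

\begin{theorem}
\label{main} {\rm (Thm 1.1, Fan \cite{fan})} If $M$ is a book of $I$-bundles or
an acylindrical, hyperbolizable 3-manifold, then there is a constant $K$ such
that $\inj_N(x)\le K$ for every hyperbolic 3-manifold $N$ homeomorphic to the
interior of $M$ and every $x\in C(N)$.
\end{theorem}

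We will prove it in the following form, whose first part covers both cases.

\begin{theorem}
\label{explicit} Let $N$ be a hyperbolic 3-manifold homeomorphic to the interior
of a compact 3-manifold $M$ with incompressible boundary. Let $g\ge2$ be an
upper bound for the genus of each component of $\partial M$, and let
$x\in C(N)$.
\begin{enumerate}
\item If $M$ has a simplicial triangulation with $t$ tetrahedra, and $r$ is the
radius of a ball of volume $2t$ in $\HHH$, then $\inj_N(x)\le36\pi g+r+2$.
\item If $M$ is a book of $I$-bundles, then $\inj_N(x)\le144\pi g+2$.
\end{enumerate}
\end{theorem}

These bounds are motivated by McMullen's conjecture that the rank of $\pi_1(N)$
controls the radius of a ball embedded in $C(N)$ (see Conj 1.2, \cite{fan}). For
books of $I$-bundles, Fan obtained a bound in terms of the rank. Ours is linear:

\begin{corollary}
\label{rank} If the hyperbolic 3-manifold $N$ is homeomorphic to the interior of
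a book of $I$-bundles and $\pi_1(N)$ has $n$ generators, then
$\inj_N\le144\pi n+2$ on $C(N)$.
\end{corollary}

Fan's proof starts from the bound for surface groups, due to Kerckhoff-Thurston
(see Canary \cite{canary}), and from her extension of it to accidental
parabolics \cite{fan1}. These rest on Bonahon's geometric tameness theorem. Her
acylindrical case also uses Thurston's compactness theorem and a comparison of
algebraic and geometric limits. Bowditch \cite{bowditch} later bounded the
radius of a ball embedded in $C(N)$ in terms of the topology of $N$ whenever
$\pi_1(N)$ is finitely generated. His theorem allows compressible boundary,
which we do not. Together with the area bound for $\partial C(N)$, it already
gives the existence of a bound as in Theorem \ref{explicit}(1). Our contribution
is the proof, which uses none of these results.

The idea is to reduce to a point $x$ on a closed geodesic $\gamma$, and to let
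$\gamma$ take the place of all geometric information about the ends of $N$.
Suppose that $\inj_N(x)$ is large, and embed $M$ in $N$ so that it contains
$\gamma$. First we pull each component of $\partial M$ tight in the complement of
$\gamma$. The resulting surface is covered by short essential loops. Next we
show, by minimizing an energy, that any two such surfaces in a homotopy class are
homotopic in $N-\{x\}$. So any map of $M$ in the right homotopy class whose
boundary is of this kind has degree one near $x$. A straight map of a fixed
triangulation has too little volume for that. The argument does not distinguish
geometrically finite from degenerate ends, and rank one cusps never appear in
the proof of Theorem \ref{main}.

Most of the tools have a history. Interpolating between surfaces of bounded area
and then computing a degree is the method of Thurston and Canary \cite{canary};
see also Bachman-Cooper-White \cite{bcw}. Bounding volume by straightening is
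also due to Thurston. Pulling a surface tight around closed geodesics is the
shrinkwrapping of Calegari-Gabai \cite{cg}. We follow Soma \cite{soma}, who
showed that the space $Y$ of Lemma \ref{Y} is $\CAT$ when the geodesics are
simple and disjoint; related spaces are studied by Panov-Petrunin \cite{pp}. As
we recall, a polyhedral form of wrapping and the term ``balanced'' appear in
Bowditch \cite{notes}, and singular surfaces and a degree argument are also used
in \cite{bowditch}. Energies of triangulated surfaces go back to Colin de
Verdi\`ere \cite{cdv}. Their convex hull property, area bound and use in families
are in Hass-Scott \cite{hs}, following the smooth argument of
Hass-Thompson-Thurston \cite{htt}. We have not seen elsewhere the use of a
geodesic through the given point in place of the ends, or the large exponent in
Lemma \ref{interpolate}, which joins an arbitrary short surface to an energy
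minimizer.

Section 2 lists the classical facts that we assume. Section 3 contains the main
argument. We deduce Theorem \ref{explicit}(2) in \S4 and, independently, Theorems
\ref{explicit}(1) and \ref{main} in \S5. The corollaries are in \S6.

\section{Background Material}

\subsection{Hyperbolic Geometry}

In this section, we reduce the problem to points on closed geodesics. Let
$N=\HHH/\Gamma$. The number $\inj_N(x)$ is half the least distance that a
nontrivial element of $\Gamma$ moves a lift of $x$. It is a 1-Lipschitz function
of $x$. We write $\HHH_x$ for the complement in $\HHH$ of the set of lifts of $x$.

Distance is a convex function on $\HHH\times\HHH$, so the displacement function
of an isometry is convex. A geodesic triangle has area at most $\pi$ and inradius
at most $\frac12\log3$, and a geodesic tetrahedron has volume less than $2$.

In Theorem \ref{explicit} we may assume that $\Gamma$ is nonelementary.
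Otherwise, since $\partial M$ is incompressible, $\Gamma$ is trivial or parabolic
and $C(N)$ is empty. For nonelementary $\Gamma$, the pairs of fixed points of
loxodromic elements are dense in $\Lambda\times\Lambda$, where $\Lambda$ is the
limit set, and the ends of $N$ which correspond to tori in $\partial M$ are rank
two cusps.

A {\it simple point\/} of a closed geodesic is a point other than its finitely
many self-crossings.

\begin{lemma}
\label{near} Every point of $C(N)$ is within distance $2$ of a simple point of a
closed geodesic.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem in the Klein model, a lift of the point lies in a
possibly degenerate ideal tetrahedron $abcd$ with vertices in $\Lambda$. It
therefore lies in a triangle $aby$ with $y$ on the edge $cd$, and the sides of
this triangle lie in faces of the tetrahedron. Using the inradius bound twice, we
find an edge within distance $\log3<2$. This edge is a limit of axes of
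loxodromic elements.
\end{proof}

\subsection{Metric Geometry}

We will use four classical facts.

\begin{enumerate}
\item[(F1)] In a complete $\CAT$ space, closed balls are convex, and nearest
point projection to a closed ball is 1-Lipschitz. The $\CAT$ property is
preserved by completion, and by gluing two spaces along isometric complete convex
subsets. A complete, simply connected, locally $\CAT$ length space is $\CAT$, and
hence contractible. (II.1.4, II.2.4, II.3.11, II.11.1 and II.4.1,
Bridson-Haefliger \cite{bh})
\item[(F2)] Given a geodesic triangle in a complete $\CAT$ space, the natural map
to it from the boundary of its comparison triangle in $\HH$ extends to a
1-Lipschitz map of the solid comparison triangle. (Reshetnyak \cite{resh})
\item[(F3)] A closed orientable Riemannian surface of positive genus and area $A$
contains an essential loop of length at most $\sqrt{2A}$. (Hebda \cite{hebda})
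\item[(F4)] A closed curve of length less than $2\pi$ on the unit sphere lies in
an open hemisphere. (see Horn \cite{horn})
\end{enumerate}

\subsection{Straight Maps}
\label{straight}

In the hyperboloid model, the {\it straight simplex\/} with vertices $y_i$ sends
the point with barycentric coordinates $(t_i)$ to the normalization of
$\sum t_iy_i$. It may be degenerate. Its parametrization of an edge depends only
on the length of that edge. A map of a triangulated manifold to $\HHH$ is {\it
straight\/} if it is straight on each simplex. Such a map is determined by its
values on the vertices, which are arbitrary. Our triangulations are smooth on
each simplex, and a simplex may have faces identified unless the triangulation is
called simplicial.

Suppose that a straight triangle is assigned to each face of a closed
triangulated surface $S$, and that their total area is less than $A$. Pulling
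back gives a bounded semidefinite form $\mu$, smooth off the 1-skeleton. Then
{\it there is a smooth Riemannian metric $\sigma\ge\mu$ of area less than $A$}.
Indeed, take a smooth metric $\sigma'\ge\mu$ and put
$\sigma=(1-\psi)\mu+(\psi+\epsilon)\sigma'$. Here $\epsilon>0$ is small, and
$\psi:S\to[0,1]$ is a smooth function which equals $1$ near the 1-skeleton and
has support of small area.

\section{Short Surfaces}

In this section, $S$ is a closed orientable surface of genus $g\ge2$ with
universal cover $\tilde S$. We fix an injective homomorphism
$\pi_1(S)\to\Gamma$. All maps and homotopies from $\tilde S$ to $\HHH$ are
equivariant with respect to it. When such a map is applied to a disk or a path in
$S$, a lift is understood.

\subsection{Lassos}

We begin with the property that keeps a surface away from points of large
injectivity radius.

\begin{definition}
Let $f:\tilde S\to\HHH$ be 1-Lipschitz for a smooth Riemannian metric $\sigma$ on
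$S$. A {\it $\lambda$-lasso\/} consists of a smooth closed disk $D\subset S$, a
point $b\in\partial D$, and a piecewise smooth essential loop $c$ based at $b$
which begins by running once around $\partial D$, such that
$$\mathrm{length}_\sigma(c)<\lambda\qquad\text{and}\qquad
d(f(b),f(s))<\lambda\quad\text{for all }s\in D.$$
The map $f$ is {\it $\lambda$-short\/} if, for some such $\sigma$, the interiors
of the disks of $\lambda$-lassos cover $S$.
\end{definition}

The nontrivial element of $\Gamma$ determined by $c$ moves $f(b)$ less than
$\lambda$, so it moves every point of $f(D)$ less than $3\lambda$. Thus
\begin{equation}
\label{miss}
\inj_N<3\lambda/2\quad\text{on the image in $N$ of a $\lambda$-short map.}
\end{equation}

An area bound makes a map short, except that it may send out long fingers.

\begin{lemma}
\label{fingers} Let $\sigma$ have area at most $A$, where $A\ge5$. Then there is
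a finite, possibly empty, collection of disjoint smooth closed disks in $S$,
called fingers, each with boundary of length at most $A$, with the following
property. If $f:\tilde S\to\HHH$ is 1-Lipschitz for $\sigma$, and maps each
finger $D$ into the closed ball of radius $2A$ about a point of $f(\partial D)$,
then $f$ is $3A$-short.
\end{lemma}

\begin{proof}
Let $Z$ be the union of the essential loops of length at most $A$. It is nonempty
by (F3). By smoothing a function of $d(\cdot,Z)$, choose a smooth function $\phi$
with $|\nabla\phi|\le1$ which is $0$ on $Z$ and is $1$ wherever
$d(\cdot,Z)\ge2$. By the coarea formula and Sard's theorem, there is a regular
value $u\in(0,1)$ such that $\phi^{-1}(u)$ has length at most $A$.

Each component of $\phi^{-1}(u)$ misses $Z$, so it is inessential and bounds a
disk. This disk also misses $Z$, because an essential loop which meets a disk
must meet its boundary. These disks are nested or disjoint; let the fingers be
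the maximal ones. The complement of the fingers is connected, contains $Z$ and
misses $\phi^{-1}(u)$, so $\phi<u$ there. Hence every point not interior to a
finger is within distance $2$ of $Z$, and lies on an essential loop of length at
most $A+4$.

A sufficiently small disk about such a point is therefore the disk of a
$3A$-lasso. So is each finger, since $A+(A+4)<3A$.
\end{proof}

\subsection{Balanced Maps}

Let $h:\tilde S\to\HHH$ be straight for some triangulation of $S$. An edge is
{\it collapsed\/} if its image is a point. A vertex is {\it unbalanced\/} if it
has at least one uncollapsed edge, and the initial directions of the images of
all its uncollapsed edges lie in one open hemisphere. Otherwise it is {\it
balanced}.

\begin{lemma}
\label{max} For any closed disk $D\subset\tilde S$ and any $o\in\HHH$, the
maximum of $d(o,h(\cdot))$ over $D$ is attained on $\partial D$ or at an
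unbalanced vertex.
\end{lemma}

\begin{proof}
Suppose not. Let $\tau$ be a simplex whose relative interior contains a maximum
point. Since $d(o,\cdot)$ has no local maximum along a geodesic, $h$ is constant
on $\tau$. So $\tau$ misses $\partial D$, and any vertex $v$ of $\tau$ is a
maximum point in the interior of $D$. The image of an uncollapsed edge at $v$
must then make an acute angle with the direction to $o$. As $v$ is balanced, all
its edges are collapsed. Thus its neighbors are also maximum points in the
interior of $D$. By induction $D$ contains every vertex of $\tilde S$, which is
impossible.
\end{proof}

\begin{lemma}
\label{balanced} If the triangulation is simplicial and every vertex is balanced,
then $h$ is $12\pi g$-short.
\end{lemma}

\begin{proof}
We bound the area by counting angles. Consider the $m$ triangles of $S$ which are
not mapped to points. Their sides form a graph $G$ with, say, $n$ vertices, $k$
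edges and $m'\ge m$ complementary regions. Every region has at least three sides,
so $3m'\le2k$. Also $n-k+m'\ge\chi(S)$. Hence $m\le2n-2\chi(S)$.

Each of these triangles has at most one collapsed side. If it has none, give its
corners the angles of its image. If it has one, assign $\pi/2$ to both ends of
that side and $0$ to the third corner. In either case the area of the image is
$\pi$ minus the angle sum.

A vertex of $G$ has an uncollapsed edge, and so, being balanced, has at least
two. Consider two uncollapsed edges which are consecutive, among uncollapsed
edges, in the cyclic order. Between them is either a single corner, whose
assigned angle is the angle between their images, or a sequence of corners of
which the first and last were assigned $\pi/2$. So the total angle at the vertex
is at least the length of a closed spherical polygon through the directions of
its uncollapsed edges. By (F4), this is at least $2\pi$. The area of $h$ is
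therefore at most
$$\pi m-2\pi n\le-2\pi\chi(S)<4\pi g.$$

By \S\ref{straight}, $h$ is 1-Lipschitz for a metric of area less than
$A=4\pi g$. By Lemma \ref{max}, $h$ maps each finger $D$ to within distance $A$
of any point of $h(\partial D)$. Now apply Lemma \ref{fingers}.
\end{proof}

Balanced maps are easy to find. Fix a simplicial triangulation of $S$, an
exponent $p\ge2$ and a weight $w_e>0$ for each edge. For a straight map $h$, let
$|h(e)|$ be the length of the image of $e$, and put
$$\En_w(h)=\sum_ew_e|h(e)|^p.$$
The straight maps form a product of copies of $\HHH$, one for each vertex of $S$,
and $\En_w$ is a convex $C^1$ function on this product.

\begin{lemma}
\label{energy} The function $\En_w$ is proper, uniformly for $w$ in a compact set
of positive weights. Its minimizers form a nonempty convex set, and every vertex
of a minimizer is balanced.
\end{lemma}

\begin{proof}
A bound on $\En_w(h)$ bounds all edge lengths. So for a fixed vertex $v$, it
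bounds the distance that each of finitely many generators of $\pi_1(S)$ moves
$h(v)$. If such points $h(v)$ accumulated at infinity, then $\pi_1(S)$ would fix
the limit point. This is impossible for a nonabelian torsion-free Kleinian group.
Properness follows, and with convexity it gives the second assertion. At a vertex
of a minimizer, the first variation formula reads
$\sum w_e|h(e)|^{p-1}u_e=0$, where the $u_e$ are the unit initial directions of
the uncollapsed edges. So the vertex is balanced.
\end{proof}

\subsection{Interpolation}

Now we show that any two short maps can be joined without crossing a point of
large injectivity radius.

\begin{lemma}
\label{interpolate} Let $\lambda\ge12\pi g$ and $\inj_N(x)>3\lambda$. Then any
two $\lambda$-short maps $f_0,f_1:\tilde S\to\HHH$ are homotopic in $\HHH_x$.
\end{lemma}

\begin{proof}
We will join each $f_i$ to an energy minimizer by a geodesic homotopy, and join
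the two minimizers by varying the weights.

For $i=0,1$, choose a metric $\sigma_i$ and finitely many $\lambda$-lassos for
$f_i$ whose open disks cover $S$. The conditions on these lassos are open. So we
may replace their curves by finely inscribed geodesic polygons in one auxiliary
hyperbolic metric on $S$. There is then a simplicial triangulation of $S$ in
which all the loops $c$, for both maps, are edge paths. Let $k$ be its number of
edges, and choose $p\ge2$ with $2^p\ge k$. Let $\ell_i(e)$ be the
$\sigma_i$-length of $e$, and put
$$\En_i(h)=\sum_e\left(\frac{|h(e)|}{\ell_i(e)}\right)^p,\qquad
\En_t=(1-t)\En_0+t\En_1\quad(0\le t\le1).$$

Let $h_i$ minimize $\En_i$. The straight map which agrees with $f_i$ on the
vertices has $\En_i\le k$, because $f_i$ is 1-Lipschitz. Hence
$\En_i(h_i)\le2^p$, and so
$$|h_i(e)|\le2\ell_i(e)\quad\text{for every edge }e.$$
Let $(D,b,c)$ be one of the lassos for $f_i$, and let $a\in\Gamma$ be the element
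determined by $c$. Then $h_i(c)$ has length less than $2\lambda$. By Lemmas
\ref{energy} and \ref{max}, $h_i(D)$ lies within distance $2\lambda$ of $h_i(b)$.
So for $s\in D$, the element $a$ moves $h_i(s)$ less than $6\lambda$. It also
moves $f_i(s)$ less than $3\lambda$. By convexity, it moves each point of the
segment from $f_i(s)$ to $h_i(s)$ less than $6\lambda$. Thus the geodesic
homotopy from $f_i$ to $h_i$ lies in $\HHH_x$.

By Lemmas \ref{energy} and \ref{balanced} and by \eqref{miss}, every minimizer of
$\En_t$ maps into $\HHH_x$. For fixed $t$ the minimizers form a convex set, so
they lie in a single homotopy class $\alpha(t)$ of maps to $\HHH_x$. If
$t_n\to t$, then by uniform properness any minimizers of the $\En_{t_n}$ have a
subsequence converging to a minimizer of $\En_t$. Since $S$ is compact,
$\alpha(t_n)=\alpha(t)$ far along this subsequence. So $\alpha$ is locally
constant, and $\alpha(0)=\alpha(1)$.
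\end{proof}

\subsection{Wrapping}

Let $x$ be a simple point of a closed geodesic $\gamma$ in $N$. The preimage $L$
of $\gamma$ in $\HHH$ is a locally finite union of lines. Let $Y^\circ$ be the
universal cover of $\HHH-L$, and so of $N-\gamma$, with its path metric. Let $Y$
be the completion of $Y^\circ$. The covering map extends to a 1-Lipschitz map
$q:Y\to\HHH$. Put $Y_x=q^{-1}(\HHH_x)$.

\begin{lemma}
\label{Y} The space $Y$ is $\CAT$, and $Y_x$ is weakly contractible.
\end{lemma}

\begin{proof}
Over $\HHH-L$, the space $Y$ is locally isometric to $\HHH$. So let $z\in L$, let
$L_z$ be the union of the lines of $L$ through $z$, and let $O$ be a closed ball
about $z$ which meets no other line of $L$. The inclusion of $O-L$ in $\HHH-L_z$
is a homotopy equivalence, and it factors through $\HHH-L$. Hence each component
$U$ of the preimage of $O-L$ in $Y^\circ$ is a universal cover of $O-L$.

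Choose one line of $L_z$, and finitely many planes containing it whose union
contains $L_z$. These planes cut $O$ into convex wedges. The wedges meet along
half-disks, which $L$ cuts into convex sectors. With $L$ removed, the wedges and
sectors are simply connected and the sectors are disjoint. So $U$ consists of
copies of the wedges, minus $L$, glued along sectors in the pattern of a tree.

Glue the closed wedges along the closed sectors in the same pattern. The result
is $\CAT$, by (F1) applied inductively to finite subtrees. It contains $U$ as a
dense subset, and does so isometrically, since a polygonal path through a chain
of wedges can be pushed off $L$ with arbitrarily small increase in length. So the
completion of $U$ is $\CAT$. A small ball about a point of $q^{-1}(z)$ is
isometric to a ball in such a completion. Thus $Y$ is locally $\CAT$.

In particular, a loop in $Y$ is homotopic to every sufficiently close loop, and
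hence to a loop in $Y^\circ$. So $Y$ is simply connected, and it is $\CAT$ by
(F1).

Since $x$ is simple, the points of $Y-Y_x$ have disjoint open neighborhoods, each
an infinite cyclic cover of a round ball branched over a diameter. These have
cylindrical coordinates in which the angle ranges over $\mathbb R$. Scaling the
angle to $0$ deformation retracts such a neighborhood to a half-disk, and the
punctured neighborhood to a half-disk minus a boundary point. Both are
contractible. By the van Kampen and Mayer-Vietoris theorems, $Y_x$ is simply
connected and acyclic, as $Y$ is. The Hurewicz theorem finishes the proof.
\end{proof}

\begin{lemma}
\label{wrap} Suppose that $\inj_N(x)>18\pi g$. Then every map
$j:\tilde S\to\HHH-L$ is homotopic in $\HHH_x$ to a $12\pi g$-short map.
\end{lemma}

\begin{proof}
The map $j$ covers a map $S\to N-\gamma$. So it lifts to a map
$\hat\jmath:\tilde S\to Y^\circ$ which is equivariant for an action of $\pi_1(S)$
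by covering transformations of $Y^\circ\to N-\gamma$. This action extends to $Y$,
and $q$ is equivariant.

Triangulate $S$ with one vertex and $4g-2$ triangles, and define an equivariant
map $f:\tilde S\to Y$ as follows. On the vertices, $f=\hat\jmath$. The vertices
of each face now span a geodesic triangle in $Y$. Map the face straight onto the
comparison triangle, and from there to $Y$ by (F2). These maps agree along edges.
By \S\ref{straight}, $f$ is 1-Lipschitz for a metric $\sigma$ of area less than
$A=4\pi g$.

For each finger $D$ of $\sigma$, compose $f|_D$ with the projection to the closed
ball of radius $A$ about a point of $f(\partial D)$, and do the same
equivariantly on all lifts of $D$. This does not change $f$ on $\partial D$, so
the new map $f'$ is again 1-Lipschitz. By Lemma \ref{fingers}, $q\circ f'$ is
$12\pi g$-short.

By \eqref{miss}, $f'$ maps into $Y_x$, and so does $\hat\jmath$. Since $Y_x$ is
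weakly contractible and $\pi_1(S)$ permutes the cells of $\tilde S$ freely, we
can build an equivariant homotopy from $\hat\jmath$ to $f'$ in $Y_x$, one orbit
of cells at a time. Compose this homotopy with $q$.
\end{proof}

\subsection{The Degree Argument}

Now let $M$, $N$ and $g$ be as in Theorem \ref{explicit}, and identify $\pi_1(M)$
with $\Gamma$ by means of the homeomorphism. Choose disjoint embedded horoball
neighborhoods of the rank two cusps on which $\inj_N<1$. An equivariant map
$h:\tilde M\to\HHH$ is {\it $\lambda$-short on the boundary\/} if it is
$\lambda$-short over each boundary component of genus at least two, and sends
each lift of a boundary torus into the chosen horoball with the same stabilizer.
We also write $h$ for the induced map $M\to N$.

\begin{lemma}
\label{degree} Let $\lambda\ge12\pi g$, and let $h$ be $\lambda$-short on the
boundary. If $x$ is a simple point of a closed geodesic $\gamma$ and
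$\inj_N(x)>3\lambda$, then $h(M)$ contains the open ball of radius
$\inj_N(x)-3\lambda$ about $x$.
\end{lemma}

\begin{proof}
Pushing $M$ into its interior along a sufficiently thin collar gives an embedding
$j:M\to N$ such that $\gamma$ lies in the interior of $j(M)$ and the boundary
tori go into the chosen cusp neighborhoods. Lift $j$ to an equivariant map
$\tilde M\to\HHH$.

Over each boundary component, $j$ and $h$ are equivariantly homotopic in
$\HHH_x$. For a torus, use the geodesic homotopy in the horoball. For any other
component, use Lemma \ref{wrap} and then Lemma \ref{interpolate}; they apply
because $\partial M$ is incompressible. As $\HHH$ is contractible, these
homotopies extend to an equivariant homotopy from $j$ to $h$ on $\tilde M$. So
$j$ and $h$ are homotopic as maps of pairs $(M,\partial M)\to(N,N-\{x\})$, and
$h$ has degree $\pm1$ at $x$.

On the given ball $\inj_N>3\lambda$, so the ball misses $h(\partial M)$ by
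\eqref{miss}. Hence $h$ has degree $\pm1$ at each of its points.
\end{proof}

\section{The Book of I-Bundles Case}

In this section, we prove the bound which depends on the genus alone. A {\it book
of $I$-bundles\/} is a connected manifold $M=E\cup V$ of the following kind. The
part $E$ is an $I$-bundle over a nonempty compact surface $B$, each component of
which has nonempty boundary and negative Euler characteristic. The part $V$ is a
disjoint union of solid tori. The intersection $E\cap V$ is the part of $E$ over
$\partial B$, and consists of annuli in $\partial V$ which are homotopically
nontrivial in $V$. The pieces are $\pi_1$-injective in $M$. The convention that
$\partial M$ is incompressible remains in force. It excludes handlebodies, for
which there is no bound (see the remark in the last section of \cite{fan}).

\begin{proof}[Proof of Theorem \ref{explicit}(2)]
The idea is to apply Lemma \ref{degree} to a map which collapses the $I$-fibers.

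To each component $\tilde V$ of the preimage of $V$ in $\tilde M$, assign
equivariantly a convex set $Q(\tilde V)$ which is invariant under its cyclic
stabilizer. If the stabilizer is loxodromic, take its axis. If it is parabolic,
take a horoball in which the cores of the attaching annuli move points less than
$1$.

Triangulate $B$ with one vertex on each boundary circle and no other vertices.
The surface $\partial M$ consists of a double cover of $B$ together with annuli
in $\partial V$. Lift the triangulation to the double cover, and divide each of
these annuli into two triangles.

We define $h$ equivariantly. On the preimage of $E$, first collapse the fibers.
Then send each vertex of the lifted base into the set $Q(\tilde V)$ of the
adjacent $\tilde V$, and extend to a straight map. Map the remaining triangles of
$\partial\tilde M$ straight as well. Now $h(\partial\tilde V)$ lies in the convex
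set $Q(\tilde V)$, so we may extend $h$ over $\tilde V$ with values in that set.

Let $S$ be a component of $\partial M$; note that $\chi(S)<0$. A connected
surface $P$ with $\chi(P)<0$ has at most $3|\chi(P)|$ boundary circles. So $S$
has at most $3|\chi(S)|$ vertices, and hence at most $8|\chi(S)|$ triangles. By
\S\ref{straight}, $h$ is 1-Lipschitz over $S$ for a metric of area less than
$A=16\pi g$.

Each vertex $v$ of $S$ lies on an edge $e$ which is an essential loop lying over
a component of $\partial B$. In the loxodromic case, the two ends of $e$ leave
$h(v)$ in opposite directions along the axis, so $v$ is balanced. In the
parabolic case, $|h(e)|<1$. If $v$ lies in a finger $D$, then $e$ meets
$\partial D$, since $e$ is essential. So every unbalanced vertex in $D$ is mapped
within distance $1$ of $h(\partial D)$. By Lemma \ref{max}, $h(D)$ lies within
distance $A+1$ of any point of $h(\partial D)$. By Lemma \ref{fingers}, $h$ is
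$\lambda$-short on the boundary, with $\lambda=48\pi g$.

Every point of $h(M)$ lies in $h(\partial M)$ or in the image of one of the
horoballs $Q(\tilde V)$. So $\inj_N<3\lambda/2$ on $h(M)$. By Lemma \ref{degree},
no simple point of a closed geodesic can have $\inj_N>3\lambda=144\pi g$. Lemma
\ref{near} now gives the result.
\end{proof}

\section{The Acylindrical Case and the General Case}

In this section, we finish the proof of Theorem \ref{main}. Only the
incompressibility of $\partial M$ is needed, so the argument applies to
acylindrical manifolds and to books of $I$-bundles alike.

\begin{proof}[Proof of Theorems \ref{explicit}(1) and \ref{main}]
Fix a simplicial triangulation of $M$ with $t$ tetrahedra. We define an
equivariant straight map $h:\tilde M\to\HHH$ by placing its vertices. Over each
boundary component of genus at least two, use a minimizer of $\sum_e|h(e)|^2$.
Over each boundary torus, put the vertices in the corresponding horoballs. Place
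the interior vertices in any equivariant way. By Lemmas \ref{energy} and
\ref{balanced} and the convexity of horoballs, $h$ is $12\pi g$-short on the
boundary.

Let $x$ be a simple point of a closed geodesic with $\inj_N(x)>36\pi g$. The open
ball of radius $\inj_N(x)-36\pi g$ about $x$ is embedded, and by Lemma
\ref{degree} it lies in $h(M)$. But $h(M)$ is the image of $t$ geodesic
tetrahedra, so its volume is less than $2t$. Thus $\inj_N(x)\le36\pi g+r$. By
Lemma \ref{near}, $\inj_N\le36\pi g+r+2$ on $C(N)$, and this constant depends
only on $M$.
\end{proof}

\section{Some Consequences}

In this section, we return to the applications in \cite{fan}, beginning with the
bound in terms of rank.

\begin{proof}[Proof of Corollary \ref{rank}]
By Poincar\'e duality, the genera of the components of $\partial M$ have sum at
most the first Betti number of $M$, which is at most $n$. So we may take $g=n$ in
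Theorem \ref{explicit}(2).
\end{proof}

Fan observes, using theorems of Bonahon, Johannson and Culler-Shalen, that a
hyperbolic 3-manifold which is homotopy equivalent to a book of $I$-bundles is
homeomorphic to the interior of one (proof of Cor 5.1, \cite{fan}). With that
topological input, Corollary \ref{rank} extends to these manifolds.

As in \cite{fan}, the bound also gives continuity of limit sets.

\begin{corollary}
Let $M$ have incompressible boundary, and let $N_i=\HHH/\Gamma_i$ be hyperbolic
3-manifolds homeomorphic to its interior. Suppose that their base frames lie in
the convex cores, at points whose injectivity radii have a positive lower bound.
If $\Gamma_i\to\Gamma$ geometrically, then the limit sets of the $\Gamma_i$
converge to that of $\Gamma$ in the Hausdorff topology.
\end{corollary}

\begin{proof}
McMullen (Prop 2.4, \cite{mcmullen}) proves this conclusion for any geometrically
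convergent sequence with base frames as above, provided that the injectivity
radius is uniformly bounded above on the convex cores. Theorem \ref{explicit}(1)
supplies the bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bcw} D. Bachman, D. Cooper and M. E. White, \emph{Large embedded balls
and Heegaard genus in negative curvature}, Algebr. Geom. Topol. \textbf{4}
(2004), 31--47.

\bibitem{notes} B. H. Bowditch, \emph{Notes on tameness}, Enseign. Math.
\textbf{56} (2010), 229--285.

\bibitem{bowditch} B. H. Bowditch, \emph{An upper bound for injectivity radii in
convex cores}, Groups Geom. Dyn. \textbf{7} (2013), 109--126.

\bibitem{bh} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive
curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{cg} D. Calegari and D. Gabai, \emph{Shrinkwrapping and the taming of
hyperbolic 3-manifolds}, J. Amer. Math. Soc. \textbf{19} (2006), 385--446.

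\bibitem{canary} R. D. Canary, \emph{A covering theorem for hyperbolic
3-manifolds and its applications}, Topology \textbf{35} (1996), 751--778.

\bibitem{cdv} Y. Colin de Verdi\`ere, \emph{Comment rendre g\'eod\'esique une
triangulation d'une surface?}, Enseign. Math. \textbf{37} (1991), 201--212.

\bibitem{fan1} C. E. Fan, \emph{Injectivity radius bounds in hyperbolic
$I$-bundle convex cores}, arXiv:math/9907052.

\bibitem{fan} C. E. Fan, \emph{Injectivity radius bounds in hyperbolic convex
cores I}, arXiv:math/9907058.

\bibitem{hs} J. Hass and P. Scott, \emph{Simplicial energy and simplicial
harmonic maps}, arXiv:1206.2574.

\bibitem{htt} J. Hass, A. Thompson and W. Thurston, \emph{Stabilization of
Heegaard splittings}, Geom. Topol. \textbf{13} (2009), 2029--2050.

\bibitem{hebda} J. J. Hebda, \emph{Some lower bounds for the area of surfaces},
Invent. Math. \textbf{65} (1982), 485--490.

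\bibitem{horn} R. A. Horn, \emph{On Fenchel's theorem}, Amer. Math. Monthly
\textbf{78} (1971), 380--381.

\bibitem{mcmullen} C. T. McMullen, \emph{Renormalization and 3-manifolds which
fiber over the circle}, Ann. of Math. Stud. 142, Princeton Univ. Press, 1996.

\bibitem{pp} D. Panov and A. Petrunin, \emph{Ramification conjecture and
Hirzebruch's property of line arrangements}, arXiv:1312.6856.

\bibitem{resh} Yu. G. Reshetnyak, \emph{Inextensible mappings in a space of
curvature no greater than $K$}, Siberian Math. J. \textbf{9} (1968), 683--689.

\bibitem{soma} T. Soma, \emph{Existence of ruled wrappings in hyperbolic
3-manifolds}, Geom. Topol. \textbf{10} (2006), 1173--1184.

\end{thebibliography}

\end{document}
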